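\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Quest}{Question}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

MSC2020 20D30, 20D06, 05E45, 57M07

\begin{center}
{\bfseries Subgroup lattices of finite simple groups\\ need not be wedges of spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

The order complex of the proper nontrivial subgroups of $\PSL_2(p)$ is shown to have a nonfree fundamental group for $p=103$ and for a set of primes $p$ of density $1/4$. This disproves Shareshian's conjecture that every open interval in the subgroup lattice of a finite group has the homotopy type of a wedge of spheres.

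\section*{Introduction}

For a proper subgroup $L$ of a finite group $G$, let $\Delta(L,G)$ be the simplicial complex whose simplices are the chains of subgroups lying strictly between $L$ and $G$. Put $\Delta(G)=\Delta(1,G)$. The complex $\Delta(L,G)$ is known to be homotopy equivalent to a wedge of spheres (a point counts as the empty wedge) in the following cases, among others:

$\bullet$~$G$ is a group of Lie type and $L$ is a Borel subgroup, so that the interval is Boolean;

$\bullet$~$G$ is solvable and $L=1$ (Kratzer and Th\'evenaz [1]);

$\bullet$~$G=\PSL_2(p)$ for a prime $p$ with $p\equiv\pm3\pmod 8$ and $p\equiv\pm2\pmod 5$, and $L=1$ (Shareshian [2]);

$\bullet$~$G=\PSL_2(7)$ and $L=1$ (Kramarev and Lokutsievskiy [3]).

In 2003 Shareshian [4] conjectured that $\Delta(L,G)$ always has the homotopy type of a wedge of spheres. The conjecture was motivated by the question of P\'alfy and Pudl\'ak [5] whether every finite lattice is an interval in the subgroup lattice of a finite group. It is proved in [4] that in a minimal counterexample either $G$ is almost simple, or $L$ complements a unique minimal normal subgroup of $G$, which is nonabelian.

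For the poset of nontrivial $p$-subgroups the analogous assertion is false: Shareshian [6] found torsion in its homology, and Minian and Piterman [7] found an example with a nonfree fundamental group. That poset is not in general an interval, and we know of no earlier counterexample to the conjecture itself. Our result is as follows.

\begin{Theo}
Let $\mathcal P$ be the set of primes $p$ such that $p\equiv\pm1\pmod 8$ and $p\equiv\pm2\pmod 5$. For $p\in\mathcal P$ the complex $\Delta(\PSL_2(p))$ is connected, and the following statements hold.

$(1)$~The fundamental group of $\Delta(\PSL_2(103))$ is not free.

$(2)$~The number of $p\in\mathcal P$ with $p\leq X$ for which the fundamental group of $\Delta(\PSL_2(p))$ is free is $O(\log X)$.
\end{Theo}

A connected wedge of spheres has a free fundamental group, and $\mathcal P$ has density $1/4$ among the primes. So the conjecture fails for the full subgroup lattices of infinitely many minimal simple groups.

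The construction has a point in common with the method by which Vdovin and Revin [8] proved that Hall subgroups of simple groups are pronormal. To compare two conjugate subgroups, they move the conjugating element into the normalizer of a Sylow subgroup [8, Lemma~5]. In several groups of Lie type they then place this normalizer inside the normalizer of a maximal torus, where the comparison is easy [8, Lemmas~26 and~29]. We consider the subgroups $\Sym_4$ of $\PSL_2(p)$, which for $p=103$ are its $\{2,3\}$-Hall subgroups. Two of them with a common Sylow subgroup are conjugate in $\PGL_2(p)\simeq\SO_3(\F_p)$ by an element normalizing that subgroup, and so they differ by a rotation about its axis. Thus the way in which they are glued together is recorded by a few angles. A character of the torus carries these angles to another characteristic, and this produces a covering of $\Delta(G)$ that is incompatible with a free fundamental group.

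Two ideas used here have earlier sources. Lifting a group action to the universal cover is standard, see [9]. Amalgams of local subgroups were reduced modulo a second prime by Robinson [10] in his work on fusion systems.

\section{Notation and preliminary results}

All rings are commutative and contain $1/6$. For a ring $R$ we equip $R^3$ with the standard basis $e_1,e_2,e_3$ and the standard scalar product $(\ ,\ )$. The group of orthogonal $3\times3$ matrices of determinant $1$ over $R$ is $\SO_3(R)$. A ring homomorphism and the map it induces on matrices are denoted by the same letter.

The {\it half-turn} about a vector $w$ with $(w,w)$ invertible is the map $\xi\mapsto-\xi+2(\xi,w)w/(w,w)$. The following notation is used over every ring:

$H\simeq\Sym_4$ is the group of signed permutation matrices of determinant~$1$;

$r$ is the cyclic permutation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$;

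$h$, $t$, $s$ are the half-turns about $(0,0,1)$, $(1,-1,0)$, $(1,1,1)$ respectively.

\noindent Then $r,h,t\in H$, $\langle r,h\rangle\simeq\Alt_4$, the entries of $s$ lie in $\Z[1/3]$, and
\begin{equation}\label{comm}
[s,r]=[s,t]=[h,t]=1.
\end{equation}

For a prime $\ell\geq5$ we identify $\SO_3(\F_\ell)$ with $\PGL_2(\ell)$, and the kernel of the spinor norm with $\PSL_2(\ell)$. The Borel subgroups are the stabilizers of isotropic lines [11, Chapter~11]. The half-turn about $w$ has spinor norm $(w,w)$ modulo squares, and $H$ is generated by the $H$-conjugates of $t$. Hence $H\leq\PSL_2(p)$ for $p\in\mathcal P$.

We need two consequences of Dickson's list of subgroups.

\begin{Lemma} {\rm [12, II.8.27]}
Let $\ell\geq5$ be a prime.

$(1)$~A subgroup of $\PGL_2(\ell)$ that does not contain $\PSL_2(\ell)$ is cyclic, dihedral, contained in a Borel subgroup, or isomorphic to $\Alt_4$, $\Sym_4$ or $\Alt_5$.

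$(2)$~If $\ell\in\mathcal P$, then every maximal subgroup of $\PSL_2(\ell)$ is a Borel subgroup of order $\ell(\ell-1)/2$, a dihedral group of order $\ell\pm1$, or isomorphic to $\Sym_4$.
\end{Lemma}

For a natural number $n$ coprime to $6$, let $Q_n$ be the subgroup $\langle r,h,s\rangle$ of $\SO_3(\Z/n\Z)$.

\begin{Lemma}
Let $n$ be coprime to $6$ and let $p\geq7$ be a prime divisor of $n$. If the reduction map $Q_n\to Q_p$ is injective, then $n=p$.
\end{Lemma}

\begin{proof}
For a prime $\ell\geq5$ the group $Q_\ell$ contains $\Alt_4$ and the element $rs$ of order $6$. By Lemma~2(1) it contains $\PSL_2(\ell)$, which is therefore its only nonabelian composition factor. If $\ell$ divides $n$, then $Q_\ell$ is a quotient of $Q_n\simeq Q_p$, and so $\ell=p$.

Suppose that $p^2$ divides $n$. Then $Q_{p^2}\to Q_p$ is an isomorphism as well. Hence some matrix $1+Y$ over $\Z/p^2\Z$ has order $p$ and satisfies $Y\not\equiv0\pmod p$. We have $Y^3\equiv0\pmod p$, so $pY^3=0$ and $Y^6=0$. As $p\geq7$,
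$$
(1+Y)^p=1+pY\Bigl(1+\frac{p-1}{2}\,Y\Bigr).
$$
The last factor is invertible and $pY\neq0$, a contradiction.
\end{proof}

\begin{Lemma}
Let $\Gamma$ have a finitely generated free subgroup of finite index. If every two of the elements $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ generate a finite subgroup, then $\langle\gamma_1,\gamma_2,\gamma_3\rangle$ is finite.
\end{Lemma}

\begin{proof}
By the theorem of Karrass, Pietrowski and Solitar [13], $\Gamma$ acts on a tree without inversions and with finite vertex stabilizers. All $\gamma_j$ and all $\gamma_j\gamma_l$ have finite order, so each of them fixes a vertex. By Serre's lemma [14, I.6.5, Corollary~2] this implies that $\gamma_1,\gamma_2,\gamma_3$ fix a common vertex.
\end{proof}

We now introduce the angles. In $\mathbb C$ put
$$
\zeta=e^{2\pi i/24},\qquad \alpha=1+\sqrt{-2},\qquad v=\alpha/\sqrt3,\qquad A=\Z[1/6,\zeta],
$$
where $\sqrt{-2}=i\sqrt2$. The ring $A$ contains $i$, $\sqrt2$, $\sqrt3$, $v$ and $v^{-1}=\bar v$. Since $v^2+v^{-2}=-2/3$ is not an algebraic integer, $v$ has infinite order. Let
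$$
U=\langle\zeta\rangle\times\langle v\rangle\leq A^\times .
$$
For a unit $x$ of an $A$-algebra put $x_+=(x+x^{-1})/2$, $x_-=(x-x^{-1})/(2i)$, and
$$
a(x)=\begin{pmatrix}x_+&-x_-&0\\ x_-&x_+&0\\0&0&1\end{pmatrix},\qquad
b(x)=r\,a(x)\,r^{-1}=\begin{pmatrix}1&0&0\\0&x_+&-x_-\\0&x_-&x_+\end{pmatrix}.
$$
If $x=e^{i\vartheta}$, these are the rotations through $\vartheta$ about $e_3$ and $e_1$. Over every $A$-algebra the maps $a$ and $b$ are homomorphisms, and
\begin{equation}\label{rel}
\begin{gathered}
a(-1)b(x)a(-1)=b(x^{-1}),\qquad b(-1)a(x)b(-1)=a(x^{-1}),\\
r=a(i)b(i).
\end{gathered}
\end{equation}

\begin{Lemma}
For each subgroup $C$ of prime order in $H$ one can choose a real matrix $g_C\in\SO_3(A)$ so that $C$ fixes $g_Ce_3$ and
$$
g_C^{-1}g_{C'}\in a(U)\,b(U)\,a(U)\quad\text{for all }C,C'.
$$
\end{Lemma}

\begin{proof}
We work in $\mathbb R^3$. The subgroups $C$ correspond bijectively to their axes, which are the $13$ lines spanned by nonzero vectors with coordinates in $\{0,\pm1\}$.

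Call an angle $\vartheta$ {\it admissible} if $e^{i\vartheta}\in U$. The admissible angles are the integer combinations of $\pi/12$ and $\vartheta_0=\arccos(1/\sqrt3)=\arctan\sqrt2$. Call a unit vector {\it admissible} if it is $\pm e_3$, or if both its angle with $e_3$ and its azimuth in the plane $\langle e_1,e_2\rangle$ are admissible. For $|x|=|y|=1$ and $y\neq\pm1$, the vector $a(x)b(y)e_3$ is admissible exactly when $x,y\in U$.

We shall choose $g_C$ so that $g_Ce_3$ lies on the axis of $C$ and $g_C^{-1}$ maps all unit vectors of the $13$ axes to admissible vectors. This is enough. Indeed, for $C\neq C'$ write $g=g_C^{-1}g_{C'}$ in Euler angles as $a(x)b(y)a(z)$, where $|x|=|y|=|z|=1$ and $y\neq\pm1$. Both $ge_3=a(x)b(y)e_3$ and $g^{-1}e_3=a(z^{-1})b(y^{-1})e_3$ are admissible, so $x,y,z\in U$.

Up to sign, the cosine of the angle between two distinct axes is one of
$$
0,\quad 1/2,\quad 1/\sqrt2,\quad 1/\sqrt3,\quad \sqrt{2/3},\quad 1/3.
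$$
The corresponding angles $\pi/2$, $\pi/3$, $\pi/4$, $\vartheta_0$, $\pi/2-\vartheta_0$, $\pi-2\vartheta_0$ are admissible. So only the azimuths have to be checked. If $g_C$ is suitable for $C$ and $w\in H$, then $wg_C$ is suitable for $wCw^{-1}$. This leaves three cases.

For $C=\langle h\rangle$ take $g_C=1$. The azimuths are multiples of $\pi/4$.

For $C=\langle r\rangle$ let $g_C$ have the columns
$$
(1,-1,0)/\sqrt2,\qquad (1,1,-2)/\sqrt6,\qquad (1,1,1)/\sqrt3.
$$
A vector with coordinates in $\{0,\pm1\}$ either has two equal coordinates or is a permutation of $(1,-1,0)$. Its projection to $(1,1,1)^\perp$ is thus proportional to a permutation of $(1,1,-2)$ or of $(1,-1,0)$. The azimuths are multiples of $\pi/6$.

For $C=\langle t\rangle$ let $g_C$ have the columns
$$
(1,1,0)/\sqrt2,\qquad (0,0,1),\qquad (1,-1,0)/\sqrt2.
$$
The first two coordinates of $g_C^{-1}(\xi_1,\xi_2,\xi_3)$ are $(\xi_1+\xi_2)/\sqrt2$ and $\xi_3$. The tangent of an azimuth is therefore $0$, $\infty$, $\pm\sqrt2$ or $\pm1/\sqrt2$, and the azimuth is $0$ or $\pm\vartheta_0$ modulo $\pi/2$.
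\end{proof}

\section{Proof of Theorem~1}

The following assumptions and notation will be referred to as $(\star)$:

(a)~$p\in\mathcal P$, $G^*=\SO_3(\F_p)$, and $G=\PSL_2(p)\leq G^*$;

(b)~$k$ is an algebraic closure of $\F_p$, and $\lambda\colon A\to k$ is a ring homomorphism;

(c)~$I$ is the ideal of $A$ generated by all $u-1$ with $u\in U$ and $\lambda(u)=1$.

Such a homomorphism $\lambda$ exists for every $p\in\mathcal P$, and $I\subseteq\ker\lambda$. We show first that if the fundamental group of $\Delta(G)$ is free, then $p\in I$. After that we show that this inclusion is rare.

Let $K$ be the simplicial complex whose vertices are the subgroups of $G$ of prime order different from $p$, and whose simplices are the sets of vertices generating a proper subgroup of $G$.

\begin{Lemma}
Under $(\star)$, the complex $K$ is connected and homotopy equivalent to $\Delta(G)$.
\end{Lemma}

\begin{proof}
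To each maximal subgroup $M$ of $G$ assign the subcomplex of $\Delta(G)$ and the simplex of $K$ spanned by the vertices that are subgroups of $M$. This gives covers of both complexes in which all nonempty intersections are cones. By the nerve theorem [15, Theorem~10.6], each complex is homotopy equivalent to the nerve of its cover.

By Lemma~2(2), a subgroup of order $p$ lies in just one maximal subgroup, its normalizer, and this is not a $p$-group. Hence an intersection of maximal subgroups is nontrivial if and only if it contains a vertex of $K$. So the two nerves coincide.

Two involutions generate a proper subgroup of $G$, and every vertex of odd order lies in a dihedral subgroup of order $p\pm1$. Thus $K$ is connected.
\end{proof}

The next lemma provides the character by which angles will be transferred.

\begin{Lemma}
Under $(\star)$, there exist a ring $R$, a ring homomorphism $\mu\colon A\to R$ with kernel $I$, and a group homomorphism $\chi\colon k^\times\to R^\times$ such that $\chi(\lambda(u))=\mu(u)$ for all $u\in U$. The characteristic $n$ of $R$ is positive, coprime to $6$, and divisible by~$p$.
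\end{Lemma}

\begin{proof}
By the definition of $I$, the natural map $U\to(A/I)^\times$ factors through $W=\lambda(U)$. So $A/I$ is an algebra over the integral group ring $\Z[W]$. Put
$$
R=(A/I)\otimes_{\Z[W]}\Z[k^\times],\qquad \chi(x)=1\otimes x.
$$
The group ring $\Z[k^\times]$ is free over $\Z[W]$ with a basis containing $1$, so $A/I$ embeds in $R$. This gives $\mu$ and the required identity. Since $U$ is infinite and $W$ is finite, $I\neq0$, and hence $n>0$. Finally, $6$ is invertible in $A$ and $n\in I\subseteq\ker\lambda$.
\end{proof}

Fix $R$, $\mu$ and $\chi$, and regard $k$ and $R$ as $A$-algebras by means of $\lambda$ and $\mu$. The stabilizer of $e_3$ in $\SO_3(k)$ is the maximal torus $T=a(k^\times)$. The stabilizer of the line $\langle e_3\rangle$ is its normalizer $D=T\cup Tb(-1)$.

For $\nu\in\langle e_1,e_2\rangle\subseteq k^3$ with $(\nu,\nu)=0$, define $E(\nu)\in\SO_3(k)$ by
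$$
E(\nu)\xi=\xi+(\xi,e_3)\nu-(\xi,\nu)e_3-\tfrac12(\xi,\nu)\nu .
$$
Then $E(\nu)e_3=e_3+\nu$. If $\nu$ and $\nu'$ are proportional, then $E(\nu)E(\nu')=E(\nu+\nu')$. For $d\in D$ we have $dE(\nu)d^{-1}=E(\pm d\nu)$.

\begin{Lemma}
Under $(\star)$, there is a map of sets $\varphi\colon\SO_3(k)\to\SO_3(R)$ such that

$(1)$~$\varphi\bigl(a(x)b(y)a(z)\bigr)=a(\chi(x))\,b(\chi(y))\,a(\chi(z))$ for all $x,y,z\in k^\times$;

$(2)$~$\varphi(E(\nu))=1$ for all $\nu$;

$(3)$~$\varphi(dgd')=\varphi(d)\varphi(g)\varphi(d')$ for all $d,d'\in D$ and $g\in\SO_3(k)$;

$(4)$~$\varphi(\lambda(g))=\mu(g)$ for all $g\in a(U)b(U)a(U)$.
\end{Lemma}

\begin{proof}
Let $\mathcal E=T\,b(k^\times)\,T$. We check that the formula in (1) defines a map on $\mathcal E$. Suppose that $a(x)b(y)a(z)=a(x')b(y')a(z')$. The $(3,3)$-entries give $y_+=y'_+$, so $y'=y^{\pm1}$. By \eqref{rel} and $\chi(-1)=-1$, replacing $(x',y',z')$ with $(-x',y'^{-1},-z')$ changes neither side of the formula. So we may take $y'=y$, and then
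$$
a(x/x')\,b(y)=b(y)\,a(z'/z).
$$
If $y=\pm1$, this says that $x/x'=(z'/z)^{\pm1}$ with the same sign, and the relation survives the application of $\chi$. If $y\neq\pm1$, then $y_-\neq0$ and $a(x/x')$ fixes $b(y)e_3=-y_-e_2+y_+e_3$. It then fixes $e_2$, so $x=x'$ and $z=z'$.

Thus $\varphi$ is defined on $\mathcal E$, and (4) follows from Lemma~7. The set $\mathcal E$ contains $D$. Multiplication by $b(-1)$ on the left or on the right changes the parameters $(x,y,z)$ to $(x^{-1},-y,z)$ or $(x,-y,z^{-1})$, both over $k$ and over $R$. Multiplication by an element of $T$ only multiplies $x$ or $z$ by its parameter. Hence $D\mathcal ED=\mathcal E$, and (3) holds for $g\in\mathcal E$. In particular, $\varphi$ is a homomorphism on~$D$.

Now let $g\notin\mathcal E$ and $ge_3=(\xi_1,\xi_2,\xi_3)$. Suppose that $\xi_1^2+\xi_2^2\neq0$, and choose $y$ with $y_+=\xi_3$. The torus $T$ is transitive on the vectors $\xi\in\langle e_1,e_2\rangle$ with a given nonzero value of $(\xi,\xi)$. So $ge_3\in Tb(y)e_3$ and $g\in\mathcal E$, a contradiction. Hence $\xi_1^2+\xi_2^2=0$ and $ge_3=\pm(e_3+\nu)$ for a unique isotropic $\nu\in\langle e_1,e_2\rangle$. Therefore $g=E(\nu)d_0$ with uniquely determined $\nu$ and $d_0\in D$, and we put $\varphi(g)=\varphi(d_0)$. As $dgd'=E(\pm d\nu)\,dd_0d'$, statement (3) holds for these $g$ too.

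An element of $\mathcal E$ with $(3,3)$-entry $1$ lies in $T$. So $E(\nu)\notin\mathcal E$ for $\nu\neq0$, and (2) follows.
\end{proof}

A nontrivial element of $\SO_3(k)$ of order coprime to $p$ is diagonalizable with eigenvalues $1,x,x^{-1}$, where $x\neq1$. Its fixed space is a nonisotropic line, which we call its {\it axis}. For a vertex $C$ of $K$ put
$$
\mathcal X(C)=\{g\in\SO_3(k)\mid ge_3\text{ spans the axis of }C\}.
$$
These are the elements that conjugate a subgroup of $T$ onto $C$, and they form a single coset $gD$. So the freedom in the choice of a conjugating element lies in the normalizer of the torus, where $\varphi$ is multiplicative. This reduces the next statement to one convenient choice for each axis.

\begin{Lemma}
Under $(\star)$, let $C_1,C_2,C_3$ be vertices of one simplex of $K$, not necessarily distinct, and let $g_j\in\mathcal X(C_j)$. Then
\begin{equation}\label{coc}
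\varphi(g_1^{-1}g_2)\,\varphi(g_2^{-1}g_3)=\varphi(g_1^{-1}g_3).
\end{equation}
\end{Lemma}

\begin{proof}
The subgroups $C_j$ lie in a maximal subgroup $M$ of $G$. Equality \eqref{coc} is unchanged when all $g_j$ are multiplied on the left by one element, so $M$ may be replaced by a conjugate in $\SO_3(k)$. By Lemma~8(3), the validity of \eqref{coc} depends only on the cosets $g_jD$. Hence it suffices to choose, for each axis of $M$, an element $g$ with $ge_3$ on this axis and an element $\hat g\in\SO_3(R)$, so that for any two chosen elements
\begin{equation}\label{flat}
\varphi(g^{-1}g')=\hat g^{-1}\hat g'.
\end{equation}
We go through the cases of Lemma~2(2).

Let $M$ stabilize an isotropic line $V$. An element of prime order different from $p$ acts on $V$ by a scalar other than $1$, so its axis lies in $V^\perp$. We may assume that one of the axes is $\langle e_3\rangle$. Then $V\subseteq\langle e_1,e_2\rangle$ and $V^\perp=V+\langle e_3\rangle$, so every axis has the form $\langle e_3+\nu\rangle$ with $\nu\in V$. Take $g=E(\nu)$ and $\hat g=1$. Now \eqref{flat} follows from Lemma~8(2).

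Let $M$ be dihedral of order $p\pm1\geq6$. We may assume that its cyclic subgroup of index $2$ has the axis $\langle e_1\rangle$. The remaining elements of $M$ normalize this subgroup and do not centralize it. They therefore send $e_1$ to $-e_1$, and their axes lie in $\langle e_2,e_3\rangle$. For these axes take $g=b(y)$ with a suitable $y$, and $\hat g=b(\chi(y))$. For $\langle e_1\rangle$ take $g=r$ and $\hat g=r$. By \eqref{rel} and Lemma~8(4), $\varphi(r^{\pm1})=r^{\pm1}$. So \eqref{flat} follows from statements (1) and (3) of Lemma~8 and the identities
$$
b(y)^{-1}b(y')=b(y'/y),\qquad b(y)^{-1}r=r\,a(y)^{-1},\qquad r^{-1}b(y)=a(y)\,r^{-1}.
$$

Let $M\simeq\Sym_4$. The three involutions of the normal four-subgroup of $M$ have pairwise orthogonal axes, and $M$ permutes these axes. So we may assume that $M=H$. For the axis of $C\leq H$ take $g=\lambda(g_C)$ and $\hat g=\mu(g_C)$. Then \eqref{flat} holds by Lemmas~5 and~8(4).
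\end{proof}

\begin{Lemma}
Under $(\star)$, if the fundamental group of $\Delta(G)$ is free, then $p\in I$.
\end{Lemma}

\begin{proof}
The group $G^*$ acts faithfully on $K$ by conjugation. Let $\widetilde K$ be the universal cover of $K$, and let $\Gamma$ be the group of all lifts to $\widetilde K$ of the elements of $G^*$. We have an epimorphism $\Gamma\to G^*$, written $\gamma\mapsto\bar\gamma$. Its kernel $\Pi$ is the group of deck transformations, which is finitely generated and free by the hypothesis and Lemma~6. The stabilizer in $\Gamma$ of a simplex of $\widetilde K$ meets $\Pi$ trivially, and so is finite.

We first construct a homomorphism $\Phi\colon\Gamma\to\SO_3(R)$. Let $\Omega$ be the set of pairs $(y,g)$ in which $y$ is a vertex of $\widetilde K$ over a vertex $C$ of $K$, and $g\in\mathcal X(C)$. We claim that there is a map $f\colon\Omega\to\SO_3(R)$ with
\begin{equation}\label{dev}
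f(y,g)^{-1}f(y',g')=\varphi(g^{-1}g')
\end{equation}
whenever $y$ and $y'$ are equal or adjacent. Choose one pair $(y,g_y)$ for each $y$, and label each oriented edge $(y,y')$ with $\varphi(g_y^{-1}g_{y'})$. By Lemma~9, opposite edges have inverse labels, and the product of the labels around a $2$-simplex is $1$. Since $\widetilde K$ is simply connected, the product along a path depends only on its ends. Let $f(y,g_y)$ be the product along a path from a fixed vertex to $y$, and put $f(y,g_yd)=f(y,g_y)\varphi(d)$ for $d\in D$. Then \eqref{dev} holds by Lemma~8(3).

As $\widetilde K$ is connected, \eqref{dev} determines $f$ up to a constant left factor. For $\gamma\in\Gamma$ the map $(y,g)\mapsto f(\gamma y,\bar\gamma g)$ also satisfies \eqref{dev}. Hence there is a unique $\Phi(\gamma)\in\SO_3(R)$ such that
$$
f(\gamma y,\bar\gamma g)=\Phi(\gamma)f(y,g)\quad\text{for all }(y,g)\in\Omega,
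$$
and $\Phi$ is a homomorphism.

The subgroups of prime order in $H$ form a simplex $\Sigma$ of $K$. Fix a lift $\widetilde\Sigma$ of $\Sigma$, and let $y_C$ be its vertex over $C$. By \eqref{dev} and Lemmas~5 and~8(4), the constant factor in $f$ can be chosen so that
$$
f(y_C,\lambda(g_C))=\mu(g_C)\quad\text{for all }C\in\Sigma.
$$
We make this choice. Suppose that $\gamma$ fixes $y_C$ and that $\bar\gamma=\lambda(w)$, where $w=g_Ca(u)g_C^{-1}$ and $u\in U$. Then
$$
\Phi(\gamma)\mu(g_C)=f\bigl(y_C,\lambda(g_Ca(u))\bigr)=\mu(g_C)\,\mu(a(u)),
$$
that is,
\begin{equation}\label{value}
\Phi(\gamma)=\mu(w).
\end{equation}

Let $\tilde r$ and $\tilde h$ be the lifts of $r$ and $h$ that stabilize $\widetilde\Sigma$. By \eqref{comm}, the element $s$ fixes both ends of the edge $\{\langle r\rangle,\langle t\rangle\}$ of $\Sigma$. So it has a lift $\tilde s$ fixing $y_{\langle r\rangle}$ and $y_{\langle t\rangle}$. Using \eqref{comm} once more, we see that
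$$
\langle\tilde r,\tilde h\rangle\text{ stabilizes }\widetilde\Sigma,\qquad
\langle\tilde r,\tilde s\rangle\text{ fixes }y_{\langle r\rangle},\qquad
\langle\tilde h,\tilde s\rangle\text{ fixes }y_{\langle t\rangle}.
$$
These three groups are finite, so $\Gamma_0=\langle\tilde r,\tilde h,\tilde s\rangle$ is finite by Lemma~4. Since $\Pi$ is torsion-free, the map $\gamma\mapsto\bar\gamma$ is an isomorphism of $\Gamma_0$ onto $Q_p$.

Over $A$, the rotations $r$ and $s$ have the form $g_Ca(u)g_C^{-1}$ with $C=\langle r\rangle$ and $u\in\langle\zeta\rangle$. The same is true of $h$ with $C=\langle h\rangle$, and $\tilde h$ fixes $y_{\langle h\rangle}$. By \eqref{value}, $\Phi$ sends $\tilde r,\tilde h,\tilde s$ to the matrices $r,h,s$ over $R$. Their entries lie in the subring $\Z/n\Z$, where $n$ is the characteristic of $R$. Thus $\Phi(\Gamma_0)=Q_n$, and the composite of $\Phi\colon\Gamma_0\to Q_n$ with the reduction $Q_n\to Q_p$ is the isomorphism found above. So the reduction is injective. Lemma~3 gives $n=p$, which means that $p\in I$.
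\end{proof}

What remains is arithmetic.

\begin{Lemma}
Under $(\star)$, let $m$ be the least positive integer such that $\lambda(v)^m=\lambda(\omega)$ for some $\omega\in\langle\zeta\rangle$. Then $m<p^2$ and $I=(v^m-\omega)A$.
\end{Lemma}

\begin{proof}
Since $24$ divides $p^2-1$, we have $\lambda(A)\subseteq\F_{p^2}$, whence $m<p^2$. The map $\lambda$ is injective on $\langle\zeta\rangle$, because $p$ does not divide $24$. So its kernel on $U$ is the cyclic group generated by $v^m\omega^{-1}$, and $v^m\omega^{-1}-1$ generates~$I$.
\end{proof}

\begin{Lemma}
For $p=103$ the homomorphism $\lambda$ in $(\star)$ can be chosen so that $p\notin I$.
\end{Lemma}

\begin{proof}
Let $J=(\sqrt2-38)A$. We have $38^2-2=2\cdot721$ and $721=7\cdot103$. The quotient of $\Z[1/6,\sqrt2]$ by $\sqrt2-38$ is $\Z/721\Z$, and $A$ is a free module over the principal ideal domain $\Z[1/6,\sqrt2]$. Hence $J\cap\Z=721\Z$. In particular, $103$ is neither zero nor a unit in $A/J$, and we can choose $\lambda$ with $J\subseteq\ker\lambda$.

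Direct multiplication gives
\begin{equation}\label{pow}
\alpha^4=-7-4\sqrt{-2},\quad \alpha^{12}=329-460\sqrt{-2},\quad \alpha^{13}=1249-131\sqrt{-2}.
\end{equation}
Therefore, modulo $721$,
$$
v^{26}=\frac{1525679-327238\sqrt{-2}}{3^{13}}\equiv\frac{43+96\sqrt{-2}}{192}\equiv\frac{38+\sqrt{-2}}{2}.
$$
Since $\zeta^3=(\sqrt2+\sqrt{-2})/2$, it follows that $v^{26}-\zeta^3\in J$.

So the number $m$ of Lemma~11 divides $26$. As $\lambda(v)^{26}$ has order $8$, the order of $\lambda(v)$ is $16$ or $16\cdot13$. If it were $16$, then $\lambda(v^4+v^{-4})=0$, whereas $v^4+v^{-4}=-14/9$. So the order is $16\cdot13$. It divides $24m$, and hence $m=26$. Thus $I=(v^{26}-\zeta^3)A\subseteq J$, and $103\notin I$.
\end{proof}

Lemmas~10 and~12 prove statement~(1) of the theorem. Statement~(2) needs one more lemma.

\begin{Lemma}
The number of $p\in\mathcal P$ with $p\leq X$ such that $p\in I$ for some choice of $\lambda$ is $O(\log X)$.
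\end{Lemma}

\begin{proof}
To each such $p$ attach a pair $(m,\omega)$ as in Lemma~11, so that $m<X^2$. The pair determines $p$, since the proper ideal $I$ contains at most one prime number. There are $24$ possibilities for $\omega$, so it suffices to show that only $O(\log X)$ values of $m$ occur. Below, $c_1$ and $c_2$ are absolute constants.

Put $\theta=v^m-\omega$, and let $N$ be the norm from the field $\mathbb Q(\zeta)$, of degree $8$, to $\mathbb Q$. As $\theta$ divides $p$ in $A$, we have $|N(\theta)|=2^{j_2}3^{j_3}p^{j}$ with integer exponents and $j\leq8$.

The numbers $\alpha$ and $\bar\alpha$ are nonassociate primes of $\Z[\sqrt{-2}]$ with product $3$, and $v^2=\alpha/\bar\alpha$. At a prime ideal over $\alpha$, the element $\theta$ is a unit. At a prime ideal over $\bar\alpha$, it has the same valuation as $v^m$. Since $N(\bar\alpha)=3^4$, we get $j_3=-2m$.

At a prime ideal over $2$, the element $v$ is a unit, $\theta$ divides $v^{24m}-1$, and $v^{24}\equiv1\pmod4$ by \eqref{pow}. The last congruence implies that $v^{24m}-1$ has the same valuation as $m(v^{24}-1)$. Hence $2^{j_2}\leq c_1m^8$.

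Put $\delta_m=|v^{24m}-1|$. The conjugates of $v$ are $\pm v^{\pm1}$, so every conjugate of $\theta$ has absolute value at least $\delta_m/24$. Combining these estimates with $m<X^2$, we obtain
$$
\delta_m^8\leq24^8\,|N(\theta)|\leq c_2X^{24}\,3^{-2m}.
$$
If $\delta_m\geq3^{-m/8}$, this gives $3^m\leq c_2X^{24}$, and so $m=O(\log X)$.

It remains to count the integers $m<X^2$ with $\delta_m<3^{-m/8}$. For every $l\geq1$ we have
$$
\delta_l=3^{-6l}\,|\alpha^{12l}-\bar\alpha^{12l}|\geq3^{-6l}.
$$
If $m<m'$ are two of the integers being counted, then
$$
3^{-6(m'-m)}\leq\delta_{m'-m}\leq\delta_m+\delta_{m'}<3^{1-m/8}.
$$
So $m'-m>(m-8)/48$, and in particular $m'>97m/96$ once $m\geq16$. Hence there are $O(\log X)$ such integers below $X^2$.
\end{proof}

Connectedness was shown in Lemma~6, and statement~(2) follows from Lemmas~10 and~13. Theorem~1 is proved. \qed

\section{Conclusion}

The two congruences defining $\mathcal P$ play opposite roles in the proof. The congruence modulo $8$ puts $H$, and with it the involution $t$, inside $G$. The element $s$, which normalizes the Sylow $3$-subgroup $\langle r\rangle$ of $H$, then fixes an edge of $K$, and this is what makes Lemma~4 applicable. For $p=103$ we have $s\notin G$, and $H$ and $H^s$ represent the two classes of $\{2,3\}$-Hall subgroups of $G$. The congruence modulo $5$ excludes the subgroups $\Alt_5$, which would bring further angles into Lemma~5. Without them the group $U$ has rank one, the ideal $I$ is generated by a single number $v^m-\omega$, and this number is usually too large to divide~$p$.

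Our obstruction lies in the fundamental group, and the argument says nothing about torsion in homology. So the following weaker form of Shareshian's conjecture is not decided here.

\begin{Quest}
Are the integral homology groups of $\Delta(L,G)$ torsion-free for every finite group $G$ and every proper subgroup $L$?
\end{Quest}

Some exceptional primes in Theorem~1 are unavoidable, since the fundamental group is free for $p=7$ by [3]. We do not know whether there are infinitely many of them, nor whether the converse of Lemma~10 holds.

\end{document}
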